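\documentclass[11pt]{amsart}
\usepackage{fullpage, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathfrak{c}}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\z}{\mathcal{Z}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\D}{dens}
\DeclareMathOperator{\Dc}{dec}
\DeclareMathOperator{\G}{gen}
\DeclareMathOperator{\re}{Re}
\newcommand{\sD}{s\textnormal{-dens}}

\begin{document}

\title[Cardinal invariants and generators]{Short proofs of Sherman's theorems on cardinal invariants \\ and generators for von Neumann algebras}
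\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Sherman's theorem that the number of generators and the decomposability number of a von Neumann algebra determine its representation density and the density and cardinality of its predual. One family of vectors and one closed chain of inequalities suffice. We also prove directly that single generation of all separably-acting algebras implies single generation of all countably-generated ones. The generator is written down using disjoint translates of a Cantor set.
\end{abstract}

\maketitle

\section{Introduction}

This note simplifies the proofs of the two central results of Sherman's paper \cite{S}. The first, \cite[Theorem 2.1]{S}, expresses several measures of the size of a von Neumann algebra $\M$ through its \textit{number of generators} $\G(\M)$ and its \textit{decomposability number} $\Dc(\M)$. It includes the formula $\chi_r(\M) = \G(\M) \cdot \Dc(\M)$ for the least dimension of a faithful representation, and the bound $\Dc(\M) \leq \C^{\G(\M)}$, where $\C = 2^{\aleph_0}$.

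The second, \cite[Theorem 3.4]{S}, concerns the generator problem. Call $\M$ \textit{separably-acting} if it has a faithful normal representation on a separable Hilbert space.

\begin{question} \label{Q:sep}
Must a separably-acting von Neumann algebra have a single generator?
\end{question}

\begin{question} \label{Q:count}
Must a von Neumann algebra with countably many generators have a single generator?
\end{question}

The second class of algebras is strictly larger, since it contains $\ell^\infty([0,1])$, yet Sherman showed that the questions are equivalent. A positive answer to Question \ref{Q:sep} has recently been announced by OpenAI (\cite{O}), and the equivalence is what carries that answer over to Question \ref{Q:count}. Nothing below depends on \cite{O}.

In \cite{S} the formulas of the first theorem are obtained from six separate relations. Their proofs use the standard form (\cite{H}), Raynaud's homeomorphism between $L^2(\M)$ and $L^1(\M)$ (\cite{Ra}), Kruse's formula for the cardinality of a Banach space (\cite{Kr}), the second dual of a $C^*$-algebra, and a selection argument in the strong topology. The second theorem is deduced from the first, together with a lemma of Suzuki and Sait\^{o} (\cite{SuS}) that rests on von Neumann's generator theorem for abelian algebras (\cite{vN}).

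We use none of these tools. Most of the first theorem follows at once from the closed chain of inequalities \eqref{E:cycle}, whose two links involving duality need only the Hahn--Banach theorem. The second theorem needs just one paragraph from the proof of the first, followed by an explicit formula for the generator. Our prerequisites are textbook facts (\cite{T}), chiefly the bicommutant and Kaplansky density theorems, the duality $\M = (\M_*)^*$, and the Borel functional calculus.

The only earlier proofs of the full statements that we know are those of \cite{S}, but special cases have short proofs to which ours is indebted. Gao treats separable preduals by a cycle of implications (\cite[Theorem 8]{G}). Y.~Suzuki outlines the density computations, using duality and the Hahn--Banach theorem, for algebras with a faithful normal state (\cite[Proposition 2.4]{Su}). Other debts are recorded where they occur.

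Section \ref{S:size} proves the first theorem and Section \ref{S:main} the second. Section \ref{S:sums}, which is not needed for either, shows that the same arguments give Sherman's results on direct sums and on monotonicity of $\G$. We work in ZFC throughout.

\section{Measuring the size of a von Neumann algebra} \label{S:size}

Algebras are nonzero, representations are normal, and the von Neumann algebra $W^*(S)$ generated by a set $S$ contains the identity. We write $\z(\M)$ for the center and $\M_{\leq 1}$ for the unit ball. The least cardinality of a dense subset is denoted $\D$ for the norm topology and $\sD$ for the $\sigma$-strong topology. The other invariants are these.
\begin{itemize}
\item $\G(\M)$ is the least cardinality of a nonempty set generating $\M$.
\item $\chi_r(\M)$ is the least dimension of a faithful representation of $\M$.
\item $\Dc(\M)$ is the supremum of the cardinalities of orthogonal families of nonzero projections in $\M$. (It is attained, by \cite[Theorem 2.6]{HN}, but we will not need this.)
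\end{itemize}

\begin{theorem} \label{T:estimate} $($\cite[Theorem 2.1]{S}$)$
Every von Neumann algebra $\M$ has the following properties.
\begin{enumerate}
\item There is a decomposition $\M = \sum^\oplus_{i \in I} \M_i$ with $|I| \leq \Dc(\z(\M)) \leq \Dc(\M)$ and
$$\chi_r(\M_i) \leq \aleph_0 \cdot \G(\M) = \sD(\M) = \sD(\M_{\leq 1}) \qquad (i \in I).$$
\item The invariants satisfy
\begin{equation*} \label{E:heart} \tag{$\heartsuit$}
\G(\M) \cdot \Dc(\M) = \chi_r(\M) \leq \aleph_0 \cdot \chi_r(\M) = \D(\M_*) \leq |\M_*| = \C \cdot \chi_r(\M)^{\aleph_0} \leq \C^{\G(\M)}.
\end{equation*}
\end{enumerate}
In particular $\sD(\M)$, $\chi_r(\M)$, $\D(\M_*)$, and $|\M_*|$ depend only on the pair $(\G(\M), \Dc(\M))$.
\end{theorem}

\begin{proof}
Let $\M \subseteq \B(\h)$, and put $\gamma = \aleph_0 \cdot \G(\M)$ and $\delta = \D(\M_*)$. Both cardinals are infinite. Let $\A$ be the unital *-algebra over $\Q + \ii\Q$ generated by a smallest generating set. It is $\sigma$-strongly dense in $\M$, and $|\A| \leq \gamma$.

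(1) For a unit vector $\xi \in \h$, the representation of $\M$ on $\overline{\M\xi}$ has kernel $(1-z)\M$, where $z$ is the least central projection fixing $\xi$. Take a maximal family of unit vectors $\{\xi_i\}_{i \in I}$ for which these projections $z_i$ are pairwise orthogonal. Then $\sum z_i = 1$, since otherwise a unit vector in the range of $1 - \sum z_i$ could be added. So $\M$ is the direct sum of the algebras $\M_i = z_i\M$, and $|I| \leq \Dc(\z(\M)) \leq \Dc(\M)$. Each $\M_i$ acts faithfully on $\h_i = \overline{\M\xi_i} = \overline{\A\xi_i} \subseteq z_i\h$, and $\dim \h_i \leq \gamma$.

The set $\A \cap \M_{\leq 1}$ is norm dense in the unit ball of the norm closure of $\A$, hence $\sigma$-strongly dense in $\M_{\leq 1}$ by Kaplansky's theorem. Thus $\sD(\M)$ and $\sD(\M_{\leq 1})$ are at most $\gamma$. They are at least $\gamma$ because a dense subset of either space is infinite and generates $\M$.

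(2) We claim that
\begin{equation} \label{E:cycle}
\gamma \cdot \Dc(\M) \;\leq\; \delta \;\leq\; \aleph_0 \cdot \chi_r(\M) \;\leq\; \gamma \cdot |I| \;\leq\; \gamma \cdot \Dc(\M).
\end{equation}
The last two inequalities come from (1), as $\M$ acts faithfully on $\bigoplus \h_i$. Here are the first two.

\underline{$\gamma \cdot \Dc(\M) \leq \delta$}: Unit vectors in the ranges of orthogonal projections of $\M$ give normal states at mutual distance at least 1, so $\Dc(\M) \leq \delta$. Next let $D \subseteq \M_*$ be dense with $|D| = \delta$, and for $\varphi \in D$ choose $x_\varphi \in \M_{\leq 1}$ with $\varphi(x_\varphi) = \|\varphi\|$. If $\psi \in \M_*$ annihilates every $x_\varphi$, then $\|\varphi\| \leq \|\varphi - \psi\|$ for all $\varphi \in D$, and letting $\varphi \to \psi$ gives $\psi = 0$. By Hahn--Banach the $x_\varphi$ span a $\sigma$-weakly dense subspace of $\M$, so $\gamma \leq \delta$.

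\underline{$\delta \leq \aleph_0 \cdot \chi_r(\M)$}: Fix an orthonormal basis in a faithful representation of dimension $\chi_r(\M)$. The $\chi_r(\M)^2$ matrix entries are normal functionals that separate the points of $\M$. By Hahn--Banach their span over $\Q + \ii\Q$ is dense in $\M_*$.

So all terms of \eqref{E:cycle} are equal. If $\Dc(\M)$ is infinite, then so is $\chi_r(\M)$, and we may drop the factors $\aleph_0$ to get $\G(\M) \cdot \Dc(\M) = \chi_r(\M)$. If $\Dc(\M)$ is finite, then 1 is a finite sum of minimal projections, so $\M$ is a finite direct sum of matrix algebras $\mathbb{M}_{n_k}$. The same equation then holds because $\Dc(\M) = \chi_r(\M) = \sum n_k$ and $\G(\M) = 1$. (A generator is $a + \ii b$, where $a$ is diagonal with distinct real entries and every block of $b$ is filled with ones.) It remains to count $\M_*$.

\underline{$|\M_*| \leq \C^{\G(\M)}$}: Restriction to $\A$ is injective on $\M_*$, and $\C^\gamma = \C^{\G(\M)}$.

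\underline{$|\M_*| = \C \cdot \chi_r(\M)^{\aleph_0}$}: Each element of $\M_*$ is the limit of a sequence in $D$, so $\C \leq |\M_*| \leq \delta^{\aleph_0} = \C \cdot \chi_r(\M)^{\aleph_0}$. Now let $E$ be a union of orthonormal bases of the $\h_i$, so that $|E| \geq \chi_r(\M)$. To a sequence $(\eta_n)_{n \geq 1}$ in $E$ associate
$$\eta = \sum_n 3^{-n}\eta_n, \qquad \psi = \sum_i \langle \,\cdot\; \xi_i, z_i\eta \rangle.$$
Since $\sum_i \|z_i \eta\| \leq \sum_n 3^{-n}$, we have $\psi \in \M_*$. The functional $\psi$ determines $\eta \in \bigoplus \h_i$, because $\psi(z_i x) = \langle x\xi_i, \eta\rangle$ for $x \in \M$. And $\eta$ determines the sequence, because for $\zeta \in E$ the number $\langle \eta, \zeta \rangle = \sum_{\eta_n = \zeta} 3^{-n}$ determines $\{n \mid \eta_n = \zeta\}$. Hence $|\M_*| \geq \chi_r(\M)^{\aleph_0}$.
\end{proof}

\begin{remark}
We have kept from \cite{S} the use of $\A$ to compute $\sD$, to bound the dimension of cyclic subspaces, and to count functionals. The inequality $\Dc(\M) \leq \D(\M_*)$ is in \cite[Corollary 2.7]{HN}. The argument with the norming elements $x_\varphi$ is standard in Banach space theory and is the one used in \cite[Theorem 8]{G}. Coding sequences by geometric series is also a standard device; here the vectors $\xi_i$ let us do the coding in a Hilbert space.
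\end{remark}

The next section needs only the following fact, whose proof does not involve \eqref{E:heart}.

\begin{corollary} \label{T:cg} $($\cite[Corollary 2.4]{S}$)$
If $\G(\M) \leq \aleph_0$, then $\M = \sum^\oplus_{i \in I} \M_i$ with $|I| \leq \C$ and every $\M_i$ separably-acting.
\end{corollary}

\begin{proof}
In the first paragraph of the proof of (1), $\A$ is now countable, so each $\h_i$ is separable. The vector states of the $\xi_i$ are distinct, as one sees by evaluating at the $z_i$. They therefore restrict to distinct functions $\A \to \mathbb{C}$, of which there are only $\C$.
\end{proof}

\section{Two formulations of the generator problem} \label{S:main}

We first recall where the ingredients come from. Von Neumann's theorem on abelian algebras (\cite[Satz 10]{vN}) is usually proved by storing a sequence of commuting projections as the digits of one self-adjoint operator (cf.\ \cite[A.2.1]{R}). Sherman uses that theorem, through \cite[Lemma 4]{SuS}, to merge a direct sum of generators with a central element that labels the summands. Another familiar way to distinguish summands is to add scalars to their generators until the spectra are disjoint. Continuum many translates require very thin spectra; a comment in the arXiv source file of \cite{S} mentions the case of a quasinilpotent generator. The observation below is that digits can always make the spectrum of the \textit{real part} thin enough.

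Let
$$K = \Big\{ \sum_{n \geq 1} k_n 10^{-n} \;\Big|\; k_n \in \{0,1\} \Big\},$$
a compact set of cardinality $\C$. \textit{The translates $K + 2t$, for $t \in K$, are pairwise disjoint.} Indeed, for $k, t \in K$ the $n$th decimal digit of $k + 2t$ is $k_n + 2t_n \in \{0,1,2,3\}$, and this determines $t_n$.

\begin{lemma} \label{T:thin}
A singly-generated von Neumann algebra is generated by a contraction whose real part has spectrum in $K$.
\end{lemma}

\begin{proof}
Define a Borel function $f: [0,1) \to K$ by reading binary expansions (those not ending in a string of ones) as decimal expansions. Reading decimal as binary gives a continuous $g: K \to [0,1]$ with $g(f(s)) = s$. After scaling and adding a scalar, a generator has the form $a + \ii b$ with $0 \leq a, b \leq \frac12$. Then $f(a)$ has spectrum in $K \subseteq [0, \frac19]$ and $g(f(a)) = a$, so $f(a) + \ii b$ is as required.
\end{proof}

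\begin{theorem} \label{T:main} $($\cite[Theorem 3.4]{S}$)$
Question \ref{Q:sep} has a positive answer if and only if Question \ref{Q:count} does.
\end{theorem}

\begin{proof}
Suppose Question \ref{Q:sep} has a positive answer, and let $\G(\M) \leq \aleph_0$. By Corollary \ref{T:cg} we may write $\M = \sum^\oplus_{t \in T} \M_t$, with $T \subseteq K$ and each $\M_t$ separably-acting. Choose a generator $x_t$ of $\M_t$ as in Lemma \ref{T:thin}, and set
$$x = (x_t + 2t)_{t \in T} \in \M.$$
The coordinates of $\re x$ have their spectra in the disjoint compact sets $K + 2t$. So the spectral projection of $\re x$ for $K + 2t$ is the coordinate projection $e_t$. Then $W^*(x)$ contains $e_t$ and $e_t(x - 2t) = x_t$, hence $\M_t$, for every $t \in T$. Therefore $W^*(x) = \M$.

The converse holds because separably-acting algebras are countably-generated, a classical fact contained in \eqref{E:heart}.
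\end{proof}

\section{Direct sums and monotonicity of the invariant $\G(\M)$} \label{S:sums}

The construction of Section \ref{S:main} applies to any number of generators. This gives Sherman's formula for $\G$ of a direct sum, which we state as follows.

\begin{theorem} \label{T:dsum} $($\cite[Theorem 4.1]{S}$)$
Let $\M = \sum^\oplus_{t \in T} \M_t$, and let $\kappa \geq 1$ be a cardinal. Then $\G(\M) \leq \kappa$ if and only if $|T| \leq \C^\kappa$ and $\G(\M_t) \leq \kappa$ for all $t$.
\end{theorem}

\begin{proof}
The coordinates of a generating set for $\M$ generate the summands, and $|T| \leq \Dc(\M) \leq \C^{\G(\M)}$ by \eqref{E:heart}. This proves necessity.

For sufficiency, regard $T$ as a set of functions $\kappa \to K$. Let $\{x_{t,\alpha}\}_{\alpha < \kappa}$ generate $\M_t$, repetitions being allowed. Applying Lemma \ref{T:thin} to each $W^*(x_{t,\alpha})$, we may assume that these are contractions whose real parts have spectrum in $K$. Set $x_\alpha = (x_{t,\alpha} + 2t(\alpha))_{t \in T}$. The spectral projection of $\re x_\alpha$ for $K + 2t(\alpha)$ is the sum of the $e_s$ with $s(\alpha) = t(\alpha)$, and the infimum of these projections over $\alpha$ is $e_t$. So $W^*(\{x_\alpha\})$ contains every $e_t$ and every $x_{t,\alpha}$, and is all of $\M$.
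\end{proof}

\begin{theorem} \label{T:monotone} $($\cite[Theorem 6.1]{S}$)$
\begin{enumerate}
\item Any inclusion $\N \subseteq \M$ of von Neumann algebras, unital or not, satisfies $\G(\N) \leq \aleph_0 \cdot \G(\M)$.
\item Question \ref{Q:sep} has a positive answer if and only if $\G(\N) \leq \G(\M)$ for all such inclusions.
\end{enumerate}
\end{theorem}

\begin{proof}
(1): Let $\M \subseteq \B(\h)$ and $\gamma = \aleph_0 \cdot \G(\M)$. Apply the construction in the proof of Theorem \ref{T:estimate}(1) to $\N$ acting on $1_\N \h$. It gives $\N = \sum^\oplus_{i \in I} \N_i$, with $\N_i$ acting faithfully on $\overline{\N\xi_i} \subseteq \overline{\M\xi_i}$, a space of dimension at most $\gamma$. By \eqref{E:heart} we have $\G(\N_i) \leq \gamma$ and $|I| \leq \Dc(\M) \leq \C^\gamma$. Theorem \ref{T:dsum} yields $\G(\N) \leq \gamma$.

(2): If the answer is positive, then by Theorem \ref{T:main} every value of $\G$ is 1 or uncountable, so the factor $\aleph_0$ in (1) can be removed. Conversely, every separably-acting algebra embeds in $\B(\ell^2)$, which is generated by the unilateral shift.
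\end{proof}

\end{document}
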